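\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcw}{\mathcal W}
\newcommand{\mcz}{\mathcal Z}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of the stable limit theorem for empirical processes\\
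of an infinite source Poisson stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roueff, Samorodnitsky and Soulier proved that the time integral of a bounded
path functional of an infinite source Poisson process with heavy-tailed session
lengths converges, once centered and normalized, to a stable L\'evy motion in the
$M_1$ topology. We give a short proof of their theorem in its full generality. An
elementary covariance bound shows that the functional can be replaced by a sum of
contributions from the long sessions. With high probability these sessions do not
overlap, so the integral of the sum is close to a compound Poisson process. The
argument needs no regeneration, mixing or renewal theory. It also gives joint
convergence for several functionals in the strong $M_1$ topology.
\end{abstract}

\section{Introduction}

In the infinite source Poisson model, session $\ell$ is active during the interval
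$[\Gamma_\ell,\Gamma_\ell+Y_\ell)$ and transmits at rate $W_\ell$. The total rate at
time $t$ is
\begin{equation}\label{eq:X}
X(t)=\sum_{\ell\in\Z}W_\ell\,\ind_{\{\Gamma_\ell\le t<\Gamma_\ell+Y_\ell\}},
\qquad t\in\R .
\end{equation}
We work under the following conditions.

\begin{assumption}\label{as:model}\leavevmode
\begin{enumerate}
\item[(i)] The $\Gamma_\ell$ form a Poisson process on $\R$ with constant intensity
$\lambda>0$.
\item[(ii)] The marks $(Y_\ell,W_\ell)$ are i.i.d.\ copies of a pair $(Y,W)$ in
$(0,\infty)\times[0,\infty)$, and are independent of the $\Gamma_\ell$.
\item[(iii)] The tail $\bar F(t)=\P(Y>t)$ is regularly varying with index $-\alpha$,
where $1<\alpha<2$. For some probability measure $G$ on $[0,\infty]$,
\begin{equation}\label{eq:G}
\P(W\in\cdot\mid Y>t)\stackrel{w}{\longrightarrow}G\qquad\text{as }t\to\infty .
\end{equation}
\end{enumerate}
\end{assumption}

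Let $a$ be the left continuous inverse of $1/\bar F$. It is regularly varying with
index $1/\alpha$, and $T\bar F(ya(T))\to y^{-\alpha}$ for each $y>0$. Roueff,
Samorodnitsky and Soulier \cite{RSS} state their tail condition as the vague
convergence of $n\P((Y/a(n),W)\in\cdot)$. That condition implies (iii); see
Heffernan and Resnick \cite{HR} and \cite[Section~1]{RSS}.

Fix $h\ge0$ and write $X_h(s)=\{X(s+t),\,0\le t\le h\}$. For a bounded measurable
function $\phi$ on the Skorohod space $\mcd([0,h])$, the object of study is
\begin{equation}\label{eq:Z}
\mcz_T(\phi,u)=\frac1{a(T)}\int_0^{Tu}\bigl\{\phi(X_h(s))-\E[\phi(X_h(0))]\bigr\}\,\rmd s,
\qquad u\ge0 .
\end{equation}
The integral is well defined. Indeed, only finitely many sessions meet a bounded
interval, so $X$ is a stationary c\`adl\`ag process, and $X_h$ is jointly measurable
because evaluations generate the Borel sets of $\mcd([0,h])$.

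Stable limits for the integral of $X$ itself were obtained by Mikosch \textit{et al.}\
\cite{MRRS}, by Maulik, Resnick and Rootz\'en \cite{MRR} and, in the $M_1$ topology,
by Resnick and van den Berg \cite{RvdB}. The main theorem of \cite{RSS} states that
$\mcz_T(\phi,\cdot)$ converges in this topology to an $\alpha$-stable L\'evy motion.
Its proof, the only one we know for the full statement, cuts time into busy cycles.
It uses busy period estimates, a time reversal, maximal inequalities for mixing
sequences, the regular variation of the integral over a cycle, a limit theorem for
the number of cycles and a random time change.

The proof below needs none of these. It keeps one observation from \cite{RSS}: an
active session of rate $w$ shifts the mean of $\phi(X_h(s))$ by a deterministic
amount $\psi(w)$. We subtract this amount for each active session longer than
$T^\theta$. If $\theta<1/\alpha$, a second moment bound shows that what remains is
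negligible. If $\theta>1/(2\alpha-1)$, the sessions longer than $T^\theta$ are
disjoint with high probability, so their contribution is a compound Poisson process
with each jump replaced by a steep ramp. Since $\alpha>1$, one value of $\theta$ meets
both requirements. Beyond basic facts on Poisson processes and the $M_1$ metric, we
quote only Potter's bounds and Skorohod's theorem on the convergence of L\'evy
processes.

Reduction to a linear term is a classical device under long range dependence; see
Dehling and Taqqu \cite{DT}. The closest work for Poisson models is that of Surgailis
\cite{Sur} and of Bierm\'e, Durieu and Surgailis \cite{BDS}. They expand a function of
a random grain model in Charlier polynomials, bound the covariance of the nonlinear
part by the squared covariance of the model, and deduce stable limits. In our terms
they treat $W\equiv1$, $h=0$, pure power tails and finite-dimensional distributions.
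Lemma~\ref{lem:cov} below is a version of their bound for path functionals and random
rates, proved by conditioning instead of by an expansion. The maximal inequality in
Lemma~\ref{lem:red} is the dyadic argument of Rademacher and Menshov. Assigning the
whole volume of a session to its arrival time is standard in the linear case
\cite{MRRS,RvdB}, and a ramp is compared with a jump, one cycle at a time, in
\cite{RSS}. What we add is the way these ideas are combined through a single
threshold $T^\theta$.

\section{Notation and preliminary results}\label{sec:prelim}

This section contains four lemmas, which are proved in Section~\ref{sec:proofs}.
Assumption~\ref{as:model} is in force throughout. By scaling we may, and do, assume
that $|\phi|\le1$. For $w\ge0$, put
\[
\mce(w,\phi)=\E[\phi(w+X_h(0))],\qquad \psi(w)=\mce(w,\phi)-\mce(0,\phi).
\]
The function $\psi$ is measurable and $|\psi|\le2$.

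Fix $\theta$ with $1/(2\alpha-1)<\theta<1/\alpha$. Then fix $p\in(1,\alpha)$ such that
\begin{equation}\label{eq:p}
1+\theta(2-p)<2/\alpha,\qquad 4-2p<2/\alpha,\qquad \theta(2p-1)>1 .
\end{equation}
This is possible because all three inequalities hold at $p=\alpha$, where the second
reads $(\alpha-1)^2>0$. Note that $\E[Y^p]<\infty$. The letter $C$ denotes constants
that depend neither on $T$, nor on the lag $t$ below, nor on $\phi$.

Set $b=T^\theta$ and call a session \emph{long} if its length exceeds $b$. Define the
stationary processes
\begin{equation}\label{eq:VR}
V(s)=\sum_{\ell:\,Y_\ell>b}\psi(W_\ell)\,\ind_{\{\Gamma_\ell\le s<\Gamma_\ell+Y_\ell\}},
\qquad R(s)=\phi(X_h(s))-V(s),
\end{equation}
and let $m=\E[V(0)]=\lambda\E[Y\psi(W);Y>b]$. All three depend on $T$. The dependence
between $R(0)$ and $R(t)$ is measured by
\[
\rho(t)=\lambda\E[(Y+h-t)_+],\qquad t\ge0,
\]
the mean number of sessions that meet both $[0,h]$ and $[t,t+h]$. The first lemma
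shows that subtracting $V$ essentially squares this quantity at lags beyond $b$.

\begin{lemma}\label{lem:cov}
We have
\[
|\cov(R(0),R(t))|\le
\begin{cases}
C\rho(t), & t\ge0,\\
C\{\rho(t)^2+\rho(t)-\rho(t+2h)\}, & t\ge b+h .
\end{cases}
\]
\end{lemma}

We compare $\mcz_T(\phi,\cdot)$ first with $\mca_T$ and then with the centered compound
Poisson process $\mcl_T$, where
\[
\mca_T(u)=\frac1{a(T)}\int_0^{Tu}\{V(s)-m\}\,\rmd s,\qquad
\mcl_T(u)=\frac1{a(T)}\Biggl\{\sum_{\substack{0<\Gamma_\ell\le Tu\\ Y_\ell>b}}
Y_\ell\,\psi(W_\ell)-mTu\Biggr\}.
\]

\begin{lemma}\label{lem:red}
For each $u>0$, $\E\bigl[\sup_{v\le u}|\mcz_T(\phi,v)-\mca_T(v)|^2\bigr]\to0$ as
$T\to\infty$.
\end{lemma}

The completed graph of a c\`adl\`ag function on $[0,u]$ is its graph with each jump
filled in by a straight segment. The $M_1$ distance $d_u$ between two such functions
is the infimum of the uniform distance between continuous parametrizations of their
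completed graphs. The graphs must be traversed in order, pauses are allowed, and the
plane carries the maximum norm. The distance $d_u$ is at most the uniform distance
between the functions. The $M_1$ topology on $\mcd([0,\infty))$ is weaker than the
$J_1$ topology, and is metrized by
$d_\infty=\int_0^\infty\rme^{-u}(d_u\wedge1)\,\rmd u$. For these facts see Whitt
\cite[Sections 3.3, 12.3 and 12.9]{Whitt}.

\begin{lemma}\label{lem:M1}
For each $u>0$, $d_u(\mca_T,\mcl_T)\to0$ in probability as $T\to\infty$.
\end{lemma}

To identify the limit of $\mcl_T$, we need the continuity condition of \cite{RSS}. Let
$\mcw\subset[0,\infty]$ be a closed set that carries the law of $W$, and therefore
also carries $G$.

\begin{assumption}\label{as:cty}
The restriction of $\mce(\cdot,\phi)$ to $\mcw$ is continuous at $G$-almost every
point. Continuity at $\infty$ means that $\mce(w,\phi)$ has a limit as $w\to\infty$ in
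$\mcw$, and this limit defines $\mce(\infty,\phi)$.
\end{assumption}

Let $W^*$ have law $G$. By \eqref{eq:G} and the continuous mapping theorem,
Assumption~\ref{as:cty} gives
\begin{equation}\label{eq:psi}
\P(\psi(W)\in\cdot\mid Y>t)\stackrel{w}{\longrightarrow}\P(\psi(W^*)\in\cdot)
\qquad\text{as }t\to\infty .
\end{equation}
This is the only use we make of it. Put
$c_\alpha=\Gamma(1-\alpha)\cos(\pi\alpha/2)$, a positive number.

\begin{lemma}\label{lem:cf}
Under Assumption~\ref{as:cty}, for every $t\in\R$,
\[
\lim_{T\to\infty}\E\,\rme^{\rmi t\mcl_T(1)}
=\exp\Bigl\{-\lambda c_\alpha\E\Bigl[|t\psi(W^*)|^\alpha
\bigl\{1-\rmi\sgn(t\psi(W^*))\tan(\pi\alpha/2)\bigr\}\Bigr]\Bigr\}.
\]
\end{lemma}

\section{Main result}

The following is Theorem~5 of \cite{RSS}.

\begin{theorem}\label{th:main}
Let $h\ge0$, let $\phi$ be bounded and measurable on $\mcd([0,h])$, and let
Assumptions~\ref{as:model} and~\ref{as:cty} hold. As $T\to\infty$, the process
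$\mcz_T(\phi,\cdot)$ converges weakly, for the $M_1$ topology on $\mcd([0,\infty))$, to
the strictly $\alpha$-stable L\'evy motion $\Lambda(\phi,\cdot)$ with
\begin{equation}\label{eq:limit}
\E\,\rme^{\rmi t\Lambda(\phi,u)}=\exp\bigl\{-u|t|^\alpha\lambda c_\alpha\,
\E|\psi(W^*)|^\alpha\,\{1-\rmi\beta\sgn(t)\tan(\pi\alpha/2)\}\bigr\}.
\end{equation}
Here $\psi(W^*)=\mce(W^*,\phi)-\mce(0,\phi)$ and
\[
\beta=\frac{\E\bigl[|\psi(W^*)|^\alpha\sgn(\psi(W^*))\bigr]}{\E|\psi(W^*)|^\alpha}.
\]
If $\psi(W^*)=0$ almost surely, the limit is the zero process.
\end{theorem}

\begin{remark}
In \cite{RSS} the constant $c_\alpha$ is printed as
$-\Gamma(1-\alpha)\cos(\pi\alpha/2)$. The minus sign is a misprint. Both factors are
negative for $1<\alpha<2$, so with that sign \eqref{eq:limit} would exceed $1$ in
modulus.
\end{remark}

\begin{remark}\label{rem:joint}
The same proof covers a vector $(\phi_1,\dots,\phi_d)$ of bounded functions that
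satisfy Assumption~\ref{as:cty}. Lemma~\ref{lem:red} applies to each coordinate. The
proof of Lemma~\ref{lem:M1} is unchanged when $\psi$ and $m$ are vectors. Since
$\mcl_T$ is linear in $\phi$, Lemma~\ref{lem:cf} and the Cram\'er--Wold device give the
convergence of $\mcl_T(1)$ in $\R^d$. Hence $(\mcz_T(\phi_j,\cdot))_{j\le d}$ converges
to a stable L\'evy motion in $\R^d$ for the strong $M_1$ topology. In \cite{RSS}, joint
convergence is stated for the weaker product topology.
\end{remark}

\section{An application: The empirical distribution function}

We indicate how the application given in \cite{RSS} is recovered. Let $K$ be the
distribution function of $X(0)$, with empirical counterpart
\[
E_T(x)=\frac1T\int_0^T\ind_{\{X(s)\le x\}}\,\rmd s .
\]
Take $h=0$ and $\phi_x=\ind_{(-\infty,x]}$, so that $\mce(w,\phi_x)=K(x-w)$. Let
$\mathcal X$ be the set of $x>0$ for which $\phi_x$ satisfies Assumption~\ref{as:cty}.
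It contains every $x>0$ that is not the sum of an atom of $K$ and an atom of $G$, so
it omits at most countably many positive numbers.

\begin{corollary}
Under Assumption~\ref{as:model}, the finite-dimensional distributions of
\[
\bigl(Ta(T)^{-1}\{E_T(x)-K(x)\},\ x\in\mathcal X\bigr)
\]
converge to those of an $\alpha$-stable process $D$. The law of a finite linear
combination $\sum_jt_jD(x_j)$ is given by \eqref{eq:limit} with $u=1$ and
$\psi(w)=\sum_jt_j\{K(x_j-w)-K(x_j)\}$.
\end{corollary}

This is Theorem~\ref{th:main} for $\phi=\sum_jt_j\phi_{x_j}$, evaluated at $u=1$, which
is almost surely a continuity point of the limit.

\section{Proofs}\label{sec:proofs}

We regard the triples $(\Gamma_\ell,Y_\ell,W_\ell)$ as a Poisson process with intensity
$\lambda\,\rmd\gamma\otimes\P((Y,W)\in\cdot)$.

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Fix $t\ge0$. Call a session \emph{shared} if it meets both $[0,h]$ and $[t,t+h]$, that
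is, if $t-Y_\ell<\Gamma_\ell\le h$. The number $N$ of shared sessions is Poisson with
mean $\rho(t)\le\rho(0)<\infty$. Let $\mcg$ be the $\sigma$-field generated by these
sessions, and let $X'$ and $R'$ be the processes $X$ and $R$ computed without them
(with the same $\psi$). For $s\in\{0,t\}$, put
\[
\Delta_s=\E[R(s)-R'(s)\mid\mcg]=\E[R(s)\mid\mcg]-\E[R'(s)].
\]
The variable $R(s)$ depends only on the sessions that meet $[s,s+h]$. Disjoint parts of
a Poisson process are independent, so $R(0)$ and $R(t)$ are independent given $\mcg$.
Therefore
\begin{equation}\label{eq:CS}
|\cov(R(0),R(t))|=|\cov(\Delta_0,\Delta_t)|\le\max_{s\in\{0,t\}}\E[\Delta_s^2].
\end{equation}
Since $|\phi|\le1$ and $|\psi|\le2$, we have $|\Delta_s|\le4N$. As
$\E[N^2]=\rho(t)+\rho(t)^2\le C\rho(t)$, the first bound follows.

Now let $t\ge b+h$, so that every shared session is long. Consider the event that
$N=1$ and the shared session covers $[0,t+h]$. If its rate is $w$, then on this event
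\[
\Delta_s=\E\bigl[\phi(w+X'_h(s))-\phi(X'_h(s))\bigr]
-\E\bigl[\phi(w+X_h(s))-\phi(X_h(s))\bigr],
\]
where both expectations are unconditional and are taken with $w$ fixed; the second one
is $\psi(w)$. The two integrands are bounded by $2$ and coincide when $N=0$. Hence
$|\Delta_s|\le4\P(N\ge1)\le4\rho(t)$ on this event.

The mean number of sessions covering $[0,t+h]$ is
$\lambda\E[(Y-t-h)_+]=\rho(t+2h)$. So the probability that some shared session fails to
cover this interval is at most $\rho(t)-\rho(t+2h)$. Finally,
$\E[N^2;N\ge2]\le2\E[N(N-1)]=2\rho(t)^2$. Using $|\Delta_s|\le4N$ outside the event
considered above, we get
\[
\E[\Delta_s^2]\le16\bigl\{\rho(t)^2+\rho(t)-\rho(t+2h)+2\rho(t)^2\bigr\}.
\]
With \eqref{eq:CS}, this is the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Put $\tau=Tu$ and take $T$ large. Since $(Y+h-t)_+\le(Y+h)^pt^{1-p}$ and $\rho$ is
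bounded, $\rho(t)\le C(1+t)^{1-p}$. Also,
$\int_0^\infty\{\rho(t)-\rho(t+2h)\}\,\rmd t\le2h\rho(0)$. Lemma~\ref{lem:cov} thus gives
$\var R(0)\le C$ and
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma:=\int_0^\tau|\cov(R(0),R(t))|\,\rmd t
&\le C\Bigl\{\int_0^{b+h}\rho(t)\,\rmd t+\int_0^\tau\rho(t)^2\,\rmd t+1\Bigr\}\\
&\le C\bigl\{b^{2-p}+T^{3-2p}+\log T\bigr\}.
\end{split}
\end{equation}
Write $\bar R=R-\E[R(0)]$ and $I(J)=\int_J\bar R(s)\,\rmd s$. By stationarity,
$\E[I(J)^2]\le2\sigma|J|$ for every interval $J\subset[0,\tau]$.

Let $n=\lceil\log_2\tau\rceil$. For $0\le j\le n$, let $\Pi_j$ be the partition of
$[0,\tau]$ into $2^j$ equal intervals. Each interval $[0,t]\subset[0,\tau]$ splits into
at most one interval from each $\Pi_j$ and a leftover interval of length at most $1$.
By the Cauchy--Schwarz inequality,
\[
\sup_{t\le\tau}I([0,t])^2\le(n+2)\Biggl\{\sum_{j=0}^n\sum_{J\in\Pi_j}I(J)^2
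+\int_0^\tau\bar R(s)^2\,\rmd s\Biggr\}.
\]
The right-hand side has mean at most $(n+2)\{2(n+1)\tau\sigma+C\tau\}$. By
\eqref{eq:sigma}, this is at most
\[
C(\log T)^2\bigl\{T^{1+\theta(2-p)}+T^{4-2p}+T\log T\bigr\}.
\]
By \eqref{eq:p} and $\alpha<2$, each power of $T$ here is smaller than $2/\alpha$, so the
bound is $o(a(T)^2)$. It remains to note that
$\mcz_T(\phi,v)-\mca_T(v)=I([0,Tv])/a(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M1}]
Again put $\tau=Tu$. The mean number of long sessions active at a given time is
$\lambda\E[Y;Y>b]\le Cb^{1-p}$. The mean number of pairs of distinct long sessions, the
first arriving in $(0,\tau]$ and the second arriving while the first is active, is
\[
\lambda\tau\,\E[Y;Y>b]\cdot\lambda\bar F(b)\le CTb^{1-2p}.
\]
Both bounds tend to $0$, the second by \eqref{eq:p}. So, with probability tending to
$1$, the long sessions that meet $[0,\tau]$ occupy finitely many disjoint subintervals
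of $(0,\tau)$. We work on this event.

Outside these intervals, rescaled by $T$, the functions $\mca_T$ and $\mcl_T$ coincide,
and we traverse their graphs together. Over the interval of session $\ell$, both graphs
have the same initial point and the same final point. The graph of $\mca_T$ joins these
points by one segment. The completed graph of $\mcl_T$ joins them by two: a jump of size
$Y_\ell\psi(W_\ell)/a(T)$, followed by the displacement
\[
e_\ell=\bigl(Y_\ell/T,\ -mY_\ell/a(T)\bigr).
\]
First traverse the segment of $\mca_T$ and the jump of $\mcl_T$ simultaneously, each at
constant speed. Then pause on the graph of $\mca_T$ while traversing the second segment
of $\mcl_T$. At every moment the two positions differ by $re_\ell$ for some $r\in[0,1]$.
Consequently,
\[
d_u(\mca_T,\mcl_T)\le\frac{Y^*}{a(T)}\max\Bigl\{\frac{a(T)}T,\,|m|\Bigr\},
\qquad Y^*=\max_{0<\Gamma_\ell\le\tau}Y_\ell .
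\]
The ratio $Y^*/a(T)$ is bounded in probability, because
$\P(Y^*>ya(T))\le\lambda\tau\bar F(ya(T))\to\lambda uy^{-\alpha}$. Since $a(T)/T\to0$ and
$|m|\le Cb^{1-p}\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cf}]
Let $g_y(v)=\rmi v(\rme^{\rmi vy}-1)$, so that
$\rme^{\rmi vz}-1-\rmi vz=\int_0^zg_y(v)\,\rmd y$. Put $x_T(y)=\max\{ya(T),b\}$. By the
compound Poisson formula and Fubini's theorem,
$\E\,\rme^{\rmi t\mcl_T(1)}=\rme^{\lambda\kappa_T}$ with
\begin{align*}
\kappa_T&=T\,\E\Bigl[\int_0^{Y/a(T)}g_y(t\psi(W))\,\rmd y\,;\,Y>b\Bigr]\\
&=\int_0^\infty T\bar F(x_T(y))\;\E\bigl[g_y(t\psi(W))\mid Y>x_T(y)\bigr]\,\rmd y .
\end{align*}
Since $b/a(T)\to0$, for each $y>0$ we have $x_T(y)=ya(T)$ when $T$ is large. By
\eqref{eq:psi}, the last integrand therefore tends to $y^{-\alpha}\E[g_y(t\psi(W^*))]$.

To dominate it, take $0<\delta<\min\{\alpha-1,2-\alpha\}$. Potter's bounds
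\cite[Theorem~1.5.6]{BGT} state that, for all sufficiently large $x$ and $x'$,
\[
\bar F(x)/\bar F(x')\le2\max\{(x/x')^{-\alpha-\delta},(x/x')^{-\alpha+\delta}\}.
\]
Apply them with $x=x_T(y)$ and $x'=a(T)$, noting that $x\ge b\to\infty$, $x/x'\ge y$ and
$T\bar F(a(T))\to1$. Since $|g_y(v)|\le|v|\min\{|v|y,2\}$, for large $T$ the integrand is
bounded by a constant multiple of the integrable function
$\min\{y^{1-\alpha-\delta},y^{-\alpha+\delta}\}$. Hence
\[
\kappa_T\to\E\int_0^\infty g_y(t\psi(W^*))\,y^{-\alpha}\,\rmd y .
\]
We conclude with the classical formula
\[
\int_0^\infty g_y(v)\,y^{-\alpha}\,\rmd y=-\Gamma(1-\alpha)(-\rmi v)^\alpha
=-c_\alpha|v|^\alpha\{1-\rmi\sgn(v)\tan(\pi\alpha/2)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the following theorem of Skorohod; see Jacod and Shiryaev
\cite[Corollary~VII.3.6]{JS}. If $L_n$ and $L$ are L\'evy processes in $\R^d$ and $L_n(1)$
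converges in distribution to $L(1)$, then $L_n$ converges weakly to $L$ for the $J_1$
topology on $[0,\infty)$.

Each $\mcl_T$ is a L\'evy process, and the limit in Lemma~\ref{lem:cf} is
\eqref{eq:limit} with $u=1$. Thus $\mcl_T$ converges weakly to $\Lambda(\phi,\cdot)$ for the
$J_1$ topology, and hence for the $M_1$ topology. By Lemmas~\ref{lem:red}
and~\ref{lem:M1}, for every $u>0$,
\[
d_u(\mcz_T(\phi,\cdot),\mcl_T)\le\sup_{v\le u}|\mcz_T(\phi,v)-\mca_T(v)|
+d_u(\mca_T,\mcl_T)\to0
\]
in probability. Dominated convergence gives
$\E[d_\infty(\mcz_T(\phi,\cdot),\mcl_T)]\to0$, so $\mcz_T(\phi,\cdot)$ has the same weak
limit as $\mcl_T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
Bierm\'e, H., Durieu, O. and Surgailis, D. (2025). Limit distribution of the sample
volume fraction of Boolean set. arXiv:2505.13340.

\bibitem{BGT}
Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \textit{Regular Variation}.
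Cambridge: Cambridge Univ. Press.

\bibitem{DT}
Dehling, H. and Taqqu, M.S. (1989). The empirical process of some long-range dependent
sequences with an application to $U$-statistics. \textit{Ann. Statist.} \textbf{17}
1767--1783.

\bibitem{HR}
Heffernan, J.E. and Resnick, S.I. (2007). Limit laws for random vectors with an extreme
component. \textit{Ann. Appl. Probab.} \textbf{17} 537--571.

\bibitem{JS}
Jacod, J. and Shiryaev, A.N. (2003). \textit{Limit Theorems for Stochastic Processes},
2nd ed. Berlin: Springer.

\bibitem{MRR}
Maulik, K., Resnick, S. and Rootz\'en, H. (2002). Asymptotic independence and a network
traffic model. \textit{J. Appl. Probab.} \textbf{39} 671--699.

\bibitem{MRRS}
Mikosch, T., Resnick, S., Rootz\'en, H. and Stegeman, A. (2002). Is network traffic
approximated by stable L\'evy motion or fractional Brownian motion? \textit{Ann. Appl.
Probab.} \textbf{12} 23--68.

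\bibitem{RvdB}
Resnick, S. and van den Berg, E. (2000). Weak convergence of high-speed network traffic
models. \textit{J. Appl. Probab.} \textbf{37} 575--597.

\bibitem{RSS}
Roueff, F., Samorodnitsky, G. and Soulier, P. (2012). Function-indexed empirical
processes based on an infinite source Poisson transmission stream. \textit{Bernoulli}
\textbf{18} 783--802. arXiv:1004.2182.

\bibitem{Sur}
Surgailis, D. (2023). Scaling limits of nonlinear functions of random grain model, with
application to Burgers' equation. arXiv:2212.12203.

\bibitem{Whitt}
Whitt, W. (2002). \textit{Stochastic-Process Limits}. New York: Springer.

\end{thebibliography}

\end{document}
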